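\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary Chebyshev Estimates for Generalized Primes]{An Elementary Proof of Chebyshev Estimates for Beurling Generalized Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the integer counting function of a Beurling number system satisfies
$$
\int_{1}^{\infty}\frac{|N(x)-ax|}{x^{2}}\,\mathrm{d}x<\infty
\quad\mbox{and}\quad
N(x)=ax+O\left(\frac{x}{\log x}\right)
$$
with $a>0$. We give a short elementary proof that $x\ll\psi(x)\ll x$. This was shown analytically by Vindas with $o$ in place of $O$, and by Diamond and Zhang as stated. Our argument averages Chebyshev's identity over one interval. It also yields Mertens' formula, and all its constants are explicit.
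\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is a theorem of Vindas \cite{vindas1} on Chebyshev estimates for Beurling primes. He derived it from Wiener's division theorem and raised the problem of finding an elementary proof. We give such a proof here.

Consider a system of generalized primes $1<p_{1}\leq p_{2}\leq\cdots$, with $p_{j}\to\infty$ \cite{beurling,dzbook}. Its generalized integers $n_{k}$ are the finite formal products of the $p_{j}$, the empty product included. Different products are counted separately even when they have the same value. Put $\Lambda(n_{k})=\log p_{j}$ if $n_{k}$ is the formal product $p_{j}^{m}$ with $m\geq1$, and $\Lambda(n_{k})=0$ otherwise, and write
$$
N(x)=\sum_{n_{k}<x}1\,,\qquad \psi(x)=\sum_{n_{k}<x}\Lambda(n_{k})\,.
$$
One wants to know how close $N(x)$ must be to $ax$, for some $a>0$, in order to force the Chebyshev estimates
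\begin{equation}
\label{cheb}
0<\liminf_{x\to\infty}\frac{\psi(x)}{x}\leq\limsup_{x\to\infty}\frac{\psi(x)}{x}<\infty\,.
\end{equation}
An error term $O(x/\log^{\gamma}x)$ is sufficient for $\gamma>1$, by a theorem of Diamond \cite{diamond1} later refined by Zhang \cite{zhang}, and insufficient for $\gamma<1$, by an example of Hall \cite{hall}. Diamond \cite{diamond2} proposed the condition
\begin{equation}
\label{L1}
\int_{1}^{\infty}\frac{|N(x)-ax|}{x^{2}}\,\mathrm{d}x<\infty\,,
\end{equation}
but Kahane \cite{kahane} found that it does not imply (\ref{cheb}).

The theorem of Vindas \cite[Thm.~1]{vindas1} states that (\ref{L1}) does imply (\ref{cheb}) if also $N(x)=ax+o(x/\log x)$. The $o$ was later relaxed to $O$, by Vindas \cite{vindas2} for the upper estimate and by Diamond and Zhang for both (see \cite{dz1} and \cite[Chap.~11]{dzbook}). No further unbounded factor can be allowed in the error term \cite{dz2}. We prove the theorem in this stronger form, together with Mertens' formula.

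\begin{theorem}
\label{main}
Let $a>0$. If $N$ satisfies $(\ref{L1})$ and
\begin{equation}
\label{side}
N(x)=ax+O\left(\frac{x}{\log x}\right),\qquad x\to\infty\,,
\end{equation}
then
\begin{equation}
\label{mertens}
\sum_{n_{k}<x}\frac{\Lambda(n_{k})}{n_{k}}=\log x+O(1)\,,\qquad x\geq1\,,
\end{equation}
and the Chebyshev estimates $(\ref{cheb})$ hold.
\end{theorem}

The earlier proofs of (\ref{cheb}) under these hypotheses, or under those of Vindas, are to our knowledge all analytic. The most recent one is the simplified treatment of Tranoy and Vindas \cite{tv}, which also handles more general main terms than $ax$ (we do not). Like \cite{vindas1}, it passes through distributional boundary values of $\zeta'/\zeta$ and Wiener's division theorem; it then applies a Wiener--Ikehara type theorem involving local pseudomeasures. The elementary arguments of \cite{diamond1,zhang} need stronger hypotheses. The proof in Section \ref{proof} uses only Chebyshev's identity and the fact that $\Lambda\geq0$, and it quotes no other result.

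The idea is to prove (\ref{mertens}) first. Chebyshev's identity expresses the remainder in (\ref{mertens}) through a convolution that again involves the primes. After averaging over a long but fixed interval, this convolution is at most a constant plus half the maximum of the remainder itself. It follows that the remainder is either bounded or reaches the size of a power of $x$, and a trivial estimate rules out the second possibility.

Several ingredients are familiar. The passage from (\ref{mertens}) to (\ref{cheb}) is classical; for the lower estimate compare Shapiro \cite{shapiro}. Absorbing an error term by iteration is a standard device in regularity theory (see, e.g., \cite{gg}). Gaining a small factor by widening an average has a Fourier counterpart in the usual proof of Wiener's division theorem and in the proof of the lower estimate in \cite{tv}. Our contribution is to apply the last two ideas directly to Chebyshev's identity.

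\subsection{Notation}
We set $H(u)=1$ for $u>0$ and $H(u)=0$ for $u\leq0$. For real $u$, let
$$
E(u)=e^{-u}N(e^{u})-aH(u)\,,\qquad
S(u)=\sum_{n_{k}<e^{u}}\frac{\Lambda(n_{k})}{n_{k}}\,,
$$
$$
R(u)=S(u)-uH(u)\,,\qquad
(E\ast\mathrm{d}S)(u)=\sum_{k}\frac{\Lambda(n_{k})}{n_{k}}E(u-\log n_{k})\,.
$$
These four functions are locally bounded and vanish for $u\leq0$. Only the finitely many $n_{k}<e^{u}$ contribute to the last sum.

\section{Proof of Theorem \ref{main}}
\label{proof}
The hypotheses (\ref{L1}) and (\ref{side}) say that
$$
I=\int_{0}^{\infty}|E(u)|\,\mathrm{d}u\qquad\mbox{and}\qquad B=\sup_{u>0}|uE(u)|
$$
are finite. Note that $I>0$, because $N$ is a step function.

The logarithm of a generalized integer is the sum of $\log p_{j}$ over the prime powers $p_{j}^{m}$ that formally divide it, and $p_{j}^{m}$ divides exactly $N(x/p_{j}^{m})$ generalized integers below $x$. This gives Chebyshev's identity
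\begin{equation}
\label{identity}
\sum_{n_{k}<x}\Lambda(n_{k})N\left(\frac{x}{n_{k}}\right)=\sum_{n_{k}<x}\log n_{k}=N(x)\log x-\int_{1}^{x}\frac{N(t)}{t}\,\mathrm{d}t
\end{equation}
for $x>1$. We draw two consequences from it.

\begin{lemma}
\label{l1}
We have $R(u)=O(u)$ as $u\to\infty$, and
\begin{equation}
\label{conv}
|aR(u)+(E\ast\mathrm{d}S)(u)|\leq a+B+I\,,\qquad u\in\mathbb{R}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $N(x)\geq1$ for $x>1$ and $N(x)\sim ax$, there are $c_{1},c_{2}>0$ with $c_{1}x\leq N(x)\leq c_{2}x$ for all $x>1$. Thus (\ref{identity}) gives $c_{1}S(u)\leq c_{2}u$ for $u>0$, and so $R(u)=O(u)$.

The left side of (\ref{conv}) is zero for $u\leq0$. For $u>0$, take $x=e^{u}$ in (\ref{identity}), divide by $e^{u}$, and subtract $au$. The result is
\begin{equation}
\label{exact}
aR(u)+(E\ast\mathrm{d}S)(u)=uE(u)-\int_{0}^{u}e^{v-u}(a+E(v))\,\mathrm{d}v\,.
\end{equation}
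The two terms on the right have absolute values at most $B$ and $a+I$.
\end{proof}

The main step is the next lemma, which is an explicit form of (\ref{mertens}).

\begin{lemma}
\label{l2}
For all real $u$, we have $|R(u)|\leq D:=2+(2B+8I)/a$.
\end{lemma}

\begin{proof}
Put
$$
L=\frac{4I}{a}\,,\qquad A(u)=\frac{1}{L}\int_{u}^{u+L}R(v)\,\mathrm{d}v\,,\qquad \rho(u)=\sup_{v\leq u}|R(v)|\,.
$$
The function $\rho$ is finite and non-decreasing, and $\rho(u)=O(u)$ as $u\to\infty$ by Lemma \ref{l1}. Integrating a finite sum term by term, with $w=v-\log n_{k}$, we find
$$
\int_{u}^{u+L}(E\ast\mathrm{d}S)(v)\,\mathrm{d}v=\int_{0}^{\infty}E(w)\bigl[S(u+L-w)-S(u-w)\bigr]\,\mathrm{d}w\,.
$$
For $w\geq0$, the difference in brackets lies between $0$ and $L+2\rho(u+L)$. Averaging (\ref{conv}) over $[u,u+L]$ therefore gives
\begin{equation}
\label{average}
|A(u)|\leq\frac{a+B+I}{a}+\frac{I\,(L+2\rho(u+L))}{aL}=\frac{D-L+\rho(u+L)}{2}\,.
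\end{equation}
The function $R(v)+v=S(v)+\min(v,0)$ is non-decreasing, so its value at $u$ lies between its means over $[u-L,u]$ and $[u,u+L]$. In other words,
$$
A(u-L)-\frac{L}{2}\leq R(u)\leq A(u)+\frac{L}{2}\,.
$$
Applying (\ref{average}) at $u-L$ and at $u$, we get $2|R(u)|\leq D+\rho(u+L)$. The right side is non-decreasing in $u$, so we may replace $|R(u)|$ by $\rho(u)$. Hence
$$
\rho(u)-D\leq\frac{\rho(u+L)-D}{2}\leq\cdots\leq\frac{\rho(u+mL)-D}{2^{m}}
$$
for every $m\geq1$. As $\rho$ grows at most linearly, the last quotient tends to $0$ when $m\to\infty$. Thus $\rho(u)\leq D$.
\end{proof}

To deduce (\ref{cheb}), let $h=2D+1$. Lemma \ref{l2} gives $S(v)-S(v-1)\leq h$ for every real $v$. Splitting $\psi(e^{u})$ into the ranges $e^{u-j-1}\leq n_{k}<e^{u-j}$, we obtain
$$
\psi(e^{u})\leq\sum_{j=0}^{\infty}e^{u-j}\bigl(S(u-j)-S(u-j-1)\bigr)\leq 2he^{u}\,.
$$
For $u\geq h$, the range $e^{u-h}\leq n_{k}<e^{u}$ alone gives
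$$
\psi(e^{u})\geq e^{u-h}\bigl(S(u)-S(u-h)\bigr)\geq e^{u-h}(h-2D)=e^{u-h}\,.
$$
So $e^{-h}\leq\psi(x)/x\leq2h$ for all $x\geq e^{h}$, and Theorem \ref{main} is proved. \qed

\begin{remark}
The same proof works if (\ref{side}) is weakened to the averaged condition
\begin{equation}
\label{weak}
\int_{1}^{x}\frac{(N(t)-at)\log t}{t}\,\mathrm{d}t=O(x)
\end{equation}
considered in \cite{tv} (and, with absolute values, in \cite{dz1}). Indeed, we used (\ref{side}) only twice.

First, it gave $c_{1}x\leq N(x)\leq c_{2}x$ for $x>1$. This also follows from (\ref{L1}), because $\int_{x}^{2x}N(t)t^{-2}\,\mathrm{d}t$ tends to $a\log2$ and lies between $N(x)/(2x)$ and $N(2x)/(2x)$.

Second, it bounded the term $uE(u)$ in (\ref{exact}), but only the mean of this term over $[u,u+L]$ enters (\ref{average}). Condition (\ref{weak}) says that $F(u)=e^{-u}\int_{0}^{u}e^{v}vE(v)\,\mathrm{d}v$ is bounded on $\mathbb{R}$. Therefore
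$$
\frac{1}{L}\int_{u}^{u+L}vE(v)\,\mathrm{d}v=\frac{F(u+L)-F(u)}{L}+\frac{1}{L}\int_{u}^{u+L}F(v)\,\mathrm{d}v
$$
is bounded too. If $B$ now denotes a bound for its absolute value, then (\ref{average}) and the rest of the proof are unchanged.
\end{remark}

\end{document}
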